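\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MS}{\cM^S_{g,1}}
\newcommand{\kb}{\kappa_\bullet}
\newcommand{\kw}{\kappa_\circ}
\newcommand{\eb}{e_\bullet}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
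\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title{Weierstrass semigroups generated by rational intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the semigroup of integers lying in the multiples of an interval $[a/a',b/b']$, and let $n=a'b-ab'$. For $a,b>2n$ we find all irreducible components of the locus $\MS$ of pointed curves with Weierstrass semigroup $S$. They are unirational and are indexed by certain two-colored triangulations of a polygon, from which their dimensions can be read off. The constant $2$ cannot be lowered. If $S$ is generated by an arithmetic sequence, it is enough that $a,b\geq n+3$; common difference $1$ then gives Pflueger's theorem on Castelnuovo semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a point of a smooth curve $C$ of genus $g$. The pole orders of the regular functions on $C\setminus p$ form the \emph{Weierstrass semigroup} of $(C,p)$, and requiring this to be a given semigroup $S$ defines a locally closed subvariety $\MS$ of $\cM_{g,1}$. There are general bounds on its dimension \cite{RV,Pfl18,CFSV}, and there are exact results in low genus \cite{Ste22} and in unobstructed situations such as complete intersections \cite{CM}. Pflueger \cite{Pfl} found all components of $\MS$ when $S$ is generated by consecutive integers. There are one or two of them, and this gave the first loci $\MS$ that are not of pure dimension.

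We extend Pflueger's theorem to intervals with rational endpoints. Fix $s\geq1$ and positive integers $a_0,\dots,a_{s+1}$ with greatest common divisor $1$ such that
$$
a_{k-1}+a_{k+1}=c_ka_k\qquad(1\leq k\leq s)
$$
for some integers $c_k\geq2$. Let $S=\langle a_0,\dots,a_{s+1}\rangle$, let $g$ be its genus, and write $a=a_0$, $b=a_{s+1}$. Define
$$
\eta_{s+1}=0,\qquad\eta_s=1,\qquad\eta_{k-1}=c_k\eta_k-\eta_{k+1},\qquad n=\eta_0.
$$
The semigroups that arise are the sets $\ZZ\cap\bigcup_{k\geq0}[ka/a',kb/b']$, where the fractions are in lowest terms and $n=a'b-ab'\geq2$. (The value $n=1$ would give $\langle a,b\rangle$.) They are known as \emph{proportionally modular} semigroups \cite{RGGU}. We speak of the \emph{arithmetic case} when every $c_k$ is $2$. Then the $a_k$ form an arithmetic sequence and $n=s+1$.

Let $\rho_0$ be the least nonnegative residue of $-b$ modulo $n$, and define $\beta_1,\dots,\beta_s$ by repeated division with remainder:
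$$
\rho_{k-1}=\beta_k\eta_k+\rho_k,\qquad0\leq\rho_k<\eta_k.
$$

\begin{defn}
A \emph{colored triangulation} is a triangulation of the polygon with vertices $1,\dots,s+1$ in which each of the $s-1$ triangles is black or white. The \emph{middle} vertex of a triangle $\{i<j<k\}$ is $j$. Let $d_k$ be the number of triangles at $k$. Let $d_k^\bullet$ be the number of black triangles at $k$, counted with sign $-1$ if $k$ is the middle vertex and $+1$ otherwise. The colored triangulation is \emph{admissible} if
$$
0\leq\beta_k-d_k^\bullet\leq c_k-d_k\qquad(1\leq k\leq s).
$$
The triangles at $s+1$ are called \emph{outer}. We write $\kb$ and $\kw$ for the numbers of black and white outer triangles.
\end{defn}

\begin{thm}\label{t_main}
Suppose that $a,b>2n$, or that we are in the arithmetic case and $a,b\geq n+3$. Then $\MS$ is nonempty, and its irreducible components are in bijection with the admissible colored triangulations. Each component is unirational, of dimension
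\begin{equation}\label{e_dim}
g+\Big\lfloor\frac an\Big\rfloor+\Big\lceil\frac bn\Big\rceil-\Big\lfloor\frac{a_1}{a}\Big\rfloor-\Big\lfloor\frac{a_s}{b}\Big\rfloor+\sum_{k=1}^s(c_k-3)+2\kw+\kb.
\end{equation}
\end{thm}

For example, $S=\langle54,23,15,22,51\rangle$ has $g=63$ and $n=21$, with all $c_k=3$ and all $\beta_k=1$. There are five components, of dimensions $72,71,70,70,70$. Here are two more consequences.

\begin{cor}\label{c_arith}
Let $S=\langle a,a+k,\dots,a+nk\rangle$, where $k\geq 1$, $\gcd(a,k)=1$, $n\geq2$ and $a\geq n+3$. Put
$$
D=g+k-\lfloor k/a\rfloor+\lfloor a/n\rfloor+\lceil a/n\rceil+n-4.
$$
Then $\MS$ has a component of dimension $D-\max(\rho_0-1,0)$. It has a second component, of dimension $D$, if $n\geq3$ and $a\equiv1\pmod n$. It has a second component, of dimension $D-2$, if $n=4$ and $a$ is even. There are no others.
\end{cor}

\begin{cor}\label{c_catalan}
Let $s\geq2$. In the situation of Theorem \ref{t_main} there are at most $\frac{2^{s-1}}{s}\binom{2s-2}{s-1}$ components. This bound is attained by infinitely many $S$, and the components then have $2s-2$ different dimensions.
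\end{cor}

The case $k=1$ of Corollary \ref{c_arith} is the main theorem of \cite{Pfl}, over its whole range. For general $k$, nonemptiness was known \cite{DOT,OT}.

The $a_k$ are minimal generators of $S$ exactly when $a,b>n$, and one might hope that Theorem \ref{t_main} needs nothing more. This is false. In Section \ref{s_sharp} we show that $n+3$ cannot be replaced by $n+2$, and that $2n$ cannot be replaced by $(2-\eps)n$ for any $\eps>0$. We do not classify the components in the remaining cases.

The monomial curve of $S$ lies on a cyclic quotient surface singularity; for the link between these singularities and proportionally modular semigroups see \cite{BLN,CQ}. In place of Castelnuovo theory, we use Pinkham's point of view \cite{Pin} to put every curve of $\MS$ on a deformation of this surface. Christophersen \cite{Chr} and Stevens \cite{Ste91} indexed the deformation components of the surface by uncolored triangulations, and our description of the surfaces by blow-ups follows Lisca \cite{Lis} and N\'emethi and Popescu-Pampu \cite{NP}. The colors record the class of the curve. As in \cite{Pfl}, one has to show that special surfaces contribute no further components. This is the hardest step, and it occupies Section \ref{s_fixed}.

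\section*{Conventions}

The ground field is $\CC$. A \emph{ruling} of a surface is a morphism to $\PP^1$ with general fiber $\PP^1$. On a smooth rational surface with canonical class $K$, a nef class $F$ with $F^2=0$ and $K\cdot F=-2$ is the fiber class of a ruling. Until Section \ref{s_sharp} we assume the hypothesis of Theorem \ref{t_main}. Outside Lemma \ref{l_T2} and the case $\kb\geq2$ of Proposition \ref{p_vanish}, it is used only through its consequence $a,b\geq n+3$.

\section{Curves on deformations of a toric surface}

\subsection{The lattice}

Let $u_0,u_1$ be the standard basis of $M=\ZZ^2$, and put $u_{k+1}=c_ku_k-u_{k-1}$. We use the coordinates $\xi=\det(u_0,\cdot)$ and $\eta=\det(\cdot,u_{s+1})$. Thus $u_k=(\xi_k,\eta_k)$, with $u_0=(0,n)$ and $u_{s+1}=(n,0)$. The sequences $\xi_k$ and $\eta_k$ are convex, and respectively strictly increasing and strictly decreasing. In particular $s+1\leq\xi_k+\eta_k\leq n$.

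Let $P=\{u\in M:\xi,\eta\geq0\}$ and $P^\circ=\{u\in M:\xi,\eta>0\}$. Two consecutive $u_k$ form a basis of $M$, and every element of $P$ is a nonnegative integer combination of such a pair \cite[\S2.6]{Ful}. The form
$$
\ell=(b\xi+a\eta)/n
$$
sends $u_k$ to $a_k$, so $S=\ell(P)$. Its kernel is generated by $w=(a,-b)$. Hence $\ell$ is injective on the part of $P$ where $\ell<\lambda:=ab/n$. It also gives a bijection
\begin{equation}\label{e_gaps}
\{(-t,t')\in M:\ 0<t<a,\ 0<t'<b,\ \ell>0\}\longrightarrow\{\text{gaps of }S\}.
\end{equation}
Put $S^\circ=\ell(P^\circ)$ and $\tau=\lfloor a/n\rfloor+\lceil b/n\rceil$. An element of $S\setminus S^\circ$ has the form $ja$ with $0\leq j<b/n$, or $jb$ with $1\leq j\leq a/n$, and both $0$ and $a$ occur. So
\begin{equation}\label{e_tau}
2\leq\#(S\setminus S^\circ)\leq\tau.
\end{equation}
Reversing the sequence $a_k$ exchanges $\xi$ with $\eta$ and $a$ with $b$.

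Expansions like the one defining the $\beta_k$ appear in Wunram's work \cite{Wun}. We prove what we need about them.

\begin{lemma}\label{l_digits}
An admissible colored triangulation exists. For $1\leq j\leq s$ we have $\sum_{k\leq j}\beta_k\xi_k<\xi_{j+1}$.
\end{lemma}

\begin{proof}
Let $\eps_1=0$, and let $\eps_{k+1}$ be $1$ if $\beta_k+\eps_k\geq c_k-1$ and $0$ otherwise. Suppose that $\rho_{k-1}+\eps_k\eta_k<\eta_{k-1}$, as is true for $k=1$. Then $(\beta_k+\eps_k)\eta_k+\rho_k+\eta_{k+1}<c_k\eta_k$. So $\beta_k+\eps_k\leq c_k-1$ and $\rho_k+\eps_{k+1}\eta_{k+1}<\eta_k$. By induction,
$$
0\leq\beta_k+\eps_k-\eps_{k+1}\leq c_k-2\qquad(1\leq k\leq s).
$$
Hence the triangles $\{k-1,k,s+1\}$ with $2\leq k\leq s$, colored black when $\eps_k=1$, form an admissible triangulation. The second claim follows by adding $\sum_{k\leq j}(c_k-2)\xi_k=\xi_{j+1}-\xi_j-1$ and $\sum_{k\leq j}(\eps_{k+1}-\eps_k)\xi_k\leq\xi_j$.
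\end{proof}

\begin{lemma}\label{l_gamma}
Let $\gamma_0=a$ and $\gamma_{k+1}=\lfloor\gamma_k\eta_{k+1}/\eta_k\rfloor$. Then
$$
\beta_k=\gamma_{k-1}-c_k\gamma_k+\gamma_{k+1},\qquad a_1-\gamma_1=\lceil b/n\rceil,\qquad\gamma_s=\lfloor a/n\rfloor,
$$
$$
g=\frac{(a_0-1)(a_1-1)}2+\gamma_1-\sum_{k=1}^s\Big[\gamma_k(\gamma_{k-1}+1)-c_k\binom{\gamma_k+1}2\Big].
$$
\end{lemma}

\begin{proof}
The equation $na_1=b+a\eta_1$ gives the value of $\gamma_1$. It also shows that the numbers $\gamma_k\eta_{k+1}-\gamma_{k+1}\eta_k$ start at $\rho_0$. They satisfy the recursion defining the $\rho_k$, with quotients $\gamma_{k-1}-c_k\gamma_k+\gamma_{k+1}$, which are therefore the $\beta_k$. It follows that $\sum\beta_k\xi_k=a-n\gamma_s$, and Lemma \ref{l_digits} gives $\gamma_s$.

Every integer is uniquely $\ell(ju_1-iu_0)$ with $0\leq j<a$. It lies in $\langle a_0,a_1\rangle$ when $i\leq0$, and in $S$ when $i\leq j\eta_1/n$. So $S\setminus\langle a_0,a_1\rangle$ has $N_0-\gamma_1$ elements, where $N_k=\sum_{j=1}^{\gamma_k}\lfloor j\eta_{k+1}/\eta_k\rfloor$. Now $N_s=0$, and exchanging the order of summation gives
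\[
N_{k-1}=\sum_{i=1}^{\gamma_k}\Big(\gamma_{k-1}+1-\Big\lceil\frac{i\eta_{k-1}}{\eta_k}\Big\rceil\Big)=\gamma_k(\gamma_{k-1}+1)-c_k\binom{\gamma_k+1}2+N_k.\qedhere
\]
\end{proof}

\subsection{Lifting the surface}

Grade $A=\CC[P]=\CC[x_0,\dots,x_{s+1}]/I$ by $\ell$. The ideal $I$ is generated by binomials $f_{ij}$, for $j\geq i+2$, where $f_{ij}$ is $x_ix_j$ minus a monomial in $x_{i+1},\dots,x_{j-1}$ \cite{Rie}. The kernel $J$ of $A\to\CC[S]$ has basis $\chi^u-\chi^{u+w}$, where $\xi(u)\geq0$ and $\eta(u)\geq b$. Giving this element multidegree $u$ makes $J$ an $M$-graded module. The next proof adapts Altmann's computation of toric obstruction spaces \cite{Alt}.

\begin{lemma}\label{l_T2}
The modules $\Hom_A(I/I^2,J)$ and $\Ext^1_A(I/I^2,J)$ vanish in negative degrees.
\end{lemma}

\begin{proof}
Fix a multidegree $-m$ with $\ell(m)>0$, and put $(\alpha,\alpha')=m+(0,b)$. Then $b\alpha+a\alpha'>ab$. A homomorphism to $J$ of multidegree $-m$ kills everything in multidegrees with $\xi<\alpha$ or $\eta<\alpha'$. Call $\{\xi<\alpha,\ \eta<\alpha'\}$ the \emph{box}. If $\alpha,\alpha'>0$, then $\alpha+\alpha'>\min(a,b)$. In the arithmetic case we also have $\alpha+\alpha'\equiv a\equiv b\pmod n$. So for positive $\alpha,\alpha'$,
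\begin{equation}\label{e_box}
\alpha+\alpha'\geq2n+2,
\end{equation}
and equality requires a non-arithmetic case with $\min(a,b)=2n+1$.

For positive $\alpha,\alpha'$, it follows that a homomorphism $I/I^2\to J$ kills every $f_{ij}$. If instead, say, $\alpha'\leq0$, then $\alpha>n$ and it kills the $f_{0j}$, which generate $I/I^2$ generically. As $J$ is torsion free, the first module vanishes.

Each $f_{ij}$ gives a linear relation among the vectors $u_k$. \emph{We claim that the relations among the $u_k$ in the box are spanned by those of the $f_{ij}$ with $u_i+u_j$ in the box.} We may assume that $\alpha,\alpha'>0$, and by symmetry that $\alpha>n$. The $u_k$ in the box are then $u_r,\dots,u_{s+1}$, and we may assume $r\leq s-1$. From $n=\xi_{k+1}\eta_k-\xi_k\eta_{k+1}$ we get
$$
\xi_{k+1}+\eta_k\leq n+1.
$$
For $0<k<s$, equality forces $u_{k+1}-u_k=(1,-1)$, which is the arithmetic case. The point $u_r+u_{s+1}$ is in the box: if $r>0$, then $\alpha'\leq\eta_{r-1}$, so $\alpha>n+\xi_r$ by \eqref{e_box}.

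Suppose that $u_i+u_j$ is in the box, that $j-i\geq3$, and that neither $u_{i+1}+u_j$ nor $u_i+u_{j-1}$ is in the box. Then
$$
\alpha+\alpha'\leq(\xi_{i+1}+\xi_j)+(\eta_i+\eta_{j-1})\leq2n+2.
$$
Equality holds throughout, so $i=0$, $j=s+1$, $\alpha=\alpha'=n+1$ and $\min(a,b)=2n+1$. Thus $m=(n+1,-n)$ or $m-w=(-n,n+1)$. This is impossible, since $(1,0),(0,1)\notin M$. We can therefore shrink $[r,s+1]$ one endpoint at a time, keeping $u_i+u_j$ in the box. The resulting $s-r$ relations are independent, which proves the claim.

Let $V$ be the vector space with basis $f_{ij}$, and let $V_0$ be the kernel of the map from $V$ to the relations among the $u_k$. Let $V_1$ and $V_2$ be spanned by the $f_{ij}$ whose multidegrees have $\xi<\alpha$ and $\eta<\alpha'$ respectively. The multigraded pieces of $\cN=\ker(V\otimes A\to I/I^2)$ are subspaces of $V_0$, and they exhaust it. So a homomorphism $\cN\to J$ of multidegree $-m$ is given by a linear form $\varphi$ on $V_0$. Since $A[x_0^{-1}]$ is smooth, a power of $x_0$ kills the torsion of $I/I^2$. Hence every element of $V_0\cap V_1$ occurs in $\cN$ in a multidegree with $\xi<\alpha$, and is killed by $\varphi$. The same holds for $V_0\cap V_2$.

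If $v_1+v_2\in V_0$ with $v_i\in V_i$, then the relation given by $v_1$ involves only the $u_k$ in the box. By the claim there is $v\in V_1\cap V_2$ with $v_1-v\in V_0$, so $\varphi(v_1+v_2)=\varphi(v_1-v)+\varphi(v_2+v)=0$. Thus $\varphi$ extends to a form on $V$ vanishing on $V_1+V_2$, that is, to a homomorphism $V\otimes A\to J$. So the second module vanishes.
\end{proof}

Let $z$ be a variable of degree $1$. A \emph{filtered deformation} of a graded quotient of $\CC[x]$, over a $\CC$-algebra $O$, is a graded quotient of $O[x,z]$ that is flat over $O[z]$ and has the given equations modulo $z$. For $(C,p)\in\MS$, a choice of suitably scaled functions of pole orders $a_k$ makes $\cR=\bigoplus_jH^0(C,jp)$ a filtered deformation of $\CC[S]$.

\begin{prop}\label{p_lift}
Every filtered deformation $\cR$ of $\CC[S]$ is a quotient of a unique filtered deformation $\cA$ of $A$.
\end{prop}

\begin{proof}
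Suppose that $\cA$ has been constructed modulo $z^j$. Lift its equations to elements of the ideal of $\cR$ modulo $z^{j+1}$, and apply lifts of its syzygies to them. By flatness of $\cR$, the coefficient of $z^j$ defines a homomorphism of degree $-j$ from the syzygies, modulo the Koszul ones, to $J\otimes O$. It factors through $\cN$, because $J$ is torsion free. Its class in $\Ext^1_A(I/I^2,J)_{-j}\otimes O$ is the obstruction to correcting the equations inside the ideal of $\cR$. The solutions form a torsor under $\Hom_A(I/I^2,J)_{-j}\otimes O$. Both groups vanish, and the process stops for reasons of degree.
\end{proof}

\section{Models and their types}

\subsection{The boundary chain}

The toric surface $\Proj A[z]$ has rays $\xi,\eta,-\ell$. Put $v_k=\det(\cdot,u_k)$, so that $v_0=-\xi$ and $v_{s+1}=\eta$. Subdivide the complement of the cone $\langle\xi,\eta\rangle$ into smooth cones, using the rays
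$$
v_s,\dots,v_1,v_0,\ \dots,\ -v_{s+1},-v_s,\dots,-v_1.
$$
Here the rays between $v_0$ and $-v_{s+1}$ are chosen once and for all so as to include $-\ell$ and every $v_k-v_{k+1}$. Call the resulting surface $Y^0$. The listed rays give a chain $\sum B_v$ of smooth rational curves in its smooth locus, and the other two invariant curves are $D_\xi,D_\eta$. Write $E=B_{-\ell}$ and $B_k=B_{v_k}$. Then $B_k^2=-c_k$ for $1\leq k\leq s$.

\begin{defn}
A \emph{model} $(Y,B,C)$ consists of a smooth projective surface $Y$, a chain $B=\sum B_v$ of smooth rational curves with the same intersection matrix as above, and an integral curve $C\not\subset B$ of arithmetic genus $g$ with $C\cdot B=C\cdot E=1$. We require every $(-1)$-curve of $Y$ to meet $B$. We write $p=C\cap B$ and $K=K_Y$. The \emph{weight} of a divisor supported on $B$ is its coefficient at $E$.
\end{defn}

This definition is unchanged by reversing the sequence $a_k$.

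Let $\Pi$ be the convex hull of $0$ and finitely many points of $P$, and suppose that its inner normals are rays of $Y^0$. Put $[\Pi]=\sum_v\max_\Pi(-v)\,B_v$. On $Y^0$, and hence on $Y$, the number $[\Pi]\cdot B_v$ is the lattice length of the face with inner normal $v$. Moreover $[\Pi]^2$ is twice the area of $\Pi$, and $-K\cdot[\Pi]$ is its lattice perimeter. In particular $[\Pi]$ is nef. We name $\Pi$ by its vertices. Thus $F_k=[0,u_k]$ is a fiber of a ruling, and has weight $a_k$. The nef and big divisor $\Lambda=[0,bu_0,au_{s+1}]$ has degree $0$ on all components of $B$ except $E$, so $B-E$ is negative definite.

\begin{lemma}\label{l_count}
Let $G^0=-\alpha D_\xi-\alpha'D_\eta+Z$ be a divisor on $Y^0$, where $Z$ is supported on the chain and has weight $W$. Let $G$ be a divisor on a smooth projective surface containing the chain $B$, with the same degree as $G^0$ on every $B_v$. Then
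$$
h^0(G)\leq\#\{u\in M:\ \xi\geq\alpha,\ \eta\geq\alpha',\ \ell\leq W\}.
$$
\end{lemma}

\begin{proof}
As long as $G$ is negative on a component of $B-E$, subtract that component from $G$ and $G^0$. This preserves $h^0(G)$, and it stops by negative definiteness. Now $h^0(G|_E)$ counts the points with $\ell=W$ that satisfy the inequalities imposed by the two neighbors of $E$. The support function of $G^0$ is convex on each side of $-\ell$, so these points satisfy $\xi\geq\alpha$ and $\eta\geq\alpha'$. Subtract $E$ and repeat. Eventually $G\cdot\Lambda<0$, and no sections remain.
\end{proof}

\begin{prop}\label{p_models}
If $(Y,B,C)$ is a model, then $(C,p)$ has semigroup $S$. Conversely, every $(C,p)\in\MS$ has a model. Its models have finite automorphism groups, and form an irreducible family of dimension $\lfloor a_1/a\rfloor+\lfloor a_s/b\rfloor$.
\end{prop}

\begin{proof}
On a model, let $x_k$ be a function with polar divisor $F_k$. It has no zeros on the support of $F_k$, so it has a pole of order $a_k$ at $p$. The semigroup of $(C,p)$ thus contains $S$, and the two have the same genus.

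Now let $(C,p)\in\MS$. Proposition \ref{p_lift} gives a normal surface $X=\Proj\cA$ containing $C$. Let $E=\Proj A$ be the curve $z=0$. Since $A[x_0^{-1}]=\CC[x_0^{\pm1},x_1]$, the map $(x_0:x_1:z)$ to $\PP(a_0,a_1,1)$ is \'etale along $E\cap\{x_0\neq0\}$, and likewise at the other end. So $(X,E)$ has the same two quotient singularities along $E$ as $\Proj A[z]$. The number $E^2$ depends only on $A$, and $C$ meets $E$ transversally at one smooth point.

Resolve $X$ minimally. Then copy the blow-ups that lead to $Y^0$ from the minimal resolution of $\Proj A[z]$ along $E$. This gives a model. A blow-up at a node of the chain involves no choice, while a blow-up at a point of $D_\xi$ or $D_\eta$ is copied at an arbitrary non-nodal point of the end curve. In the basis dual to $u_0,u_1$, the ray next to $\xi=(0,1)$ is $(-1,-\lfloor a_1/a\rfloor)$ on the minimal resolution and $(-1,0)$ on $Y^0$. So there are $\lfloor a_1/a\rfloor$ choices of a point at this end, and $\lfloor a_s/b\rfloor$ at the other.

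It remains to see that every model of $(C,p)$ arises in this way. Filter $H^0(Y\setminus B,\cO)$ by pole order along $E$. Near $E$, the $x_k$ have the same divisors as the $\chi^{u_k}$. So, after scaling, their leading terms generate a copy of $A$. By Lemma \ref{l_count} this is the entire associated graded ring. The Rees algebra is thus a filtered deformation of $A$ with quotient $\cR$, and by uniqueness it is $\cA$. The sections $1,x_0^b,x_{s+1}^a$ generate $\cO(\Lambda)$, so the multiples of $\Lambda$ define a birational morphism $Y\to X$. Over $X\setminus E$ it is the minimal resolution, since no $(-1)$-curve misses $B$. Over $E$, the intersection matrix of $B$ forces the blow-ups described above.

Finally, the Rees algebra maps isomorphically to $\cR$ in degrees below $\lambda$, and these include the degrees of its generators. So an isomorphism of models is determined by its restriction to $(C,p)$, which has finitely many automorphisms.
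\end{proof}

\subsection{The type of a model}\label{ss_type}

The curve $B_0$ is a section of the ruling with fiber $F_0$, and $B_1,\dots,B_s$ lie in a second fiber. A singular fiber can be contracted onto any one of its components of multiplicity one. Since every $(-1)$-curve meets $B$, there are no further singular fibers. Contract the second fiber onto $B_1$, and call the result $Q$. Contracting $F_0$ onto $B_{-v_1}$ then gives $\PP^1\times\PP^1$, with a chain of three curves of square zero. So $Q$ is the toric surface with rays $v_1,v_0,\dots,-v_1,\xi$. Together with its chain it is rigid, and its automorphism group has dimension $3$.

Factor $Y\to Q$ into blow-ups of points. At each stage the image of $B$ is connected. It is a chain, since the number of neighbors of a component never drops at a later stage. Every center lies on this chain, because every $(-1)$-curve meets $B$. So each blow-up is of one of three kinds.
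\begin{enumerate}
\item It creates $B_j$ from a node $B_i\cap B_k$. We label it by the triangle $\{i,j,k\}$.
\item It creates $B_j$ from a non-nodal point of the current end curve $B_i$. We label it by the outer triangle $\{i,j,s+1\}$.
\item Its center is a non-nodal point of some $B_k$, and the new curve is not in $B$. We call it a \emph{leg} at $k$.
\end{enumerate}
The triangles are attached one at a time, starting from the edge $\{1,s+1\}$, and they triangulate our polygon. Since $B_k^2=-c_k$, there are $c_k-d_k$ legs at $k$. Conversely, every triangulation with all $d_k\leq c_k$ gives pairs $(Y,B)$ in this way.

Let $e$ run over the total transforms of the exceptional curves. These are the only classes orthogonal to $\Pic Q$ with $e^2=K\cdot e=-1$. For $1\leq k\leq s$, the number $e\cdot B_k$ is $-1$ if $e$ is a triangle with middle vertex $k$, and $1$ if $e$ is any other triangle or a leg at $k$. All other numbers $e\cdot B_v$ are $0$.

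On $Q$, let $\Gamma$ be the polar divisor of $\chi^{a_1u_0}-\chi^{a_0u_1}$. It has weight $a_0a_1$ and arithmetic genus $(a_0-1)(a_1-1)/2$, and $K\cdot\Gamma=-a_0-a_1-1$. Put
$$
U=\sum_{k=1}^s\gamma_kB_k-\gamma_1F_0.
$$
This class is orthogonal to $\Pic Q$. By Lemma \ref{l_gamma}, $\Gamma+U$ has weight $a\lceil b/n\rceil$. It has degree $1$ on $E$, degree $\beta_k$ on $B_k$ for $1\leq k\leq s$, and degree $0$ on the other components of $B$.

\begin{lemma}\label{l_class}
A class $L$ has arithmetic genus $g$, degree $1$ on $E$, and degree $0$ on the other components of $B$ if and only if
$$
L=\Gamma+U-\eb,
$$
where $\eb$ is a sum of distinct classes $e$ with $\eb\cdot B_k=\beta_k$ for $1\leq k\leq s$. If $\kb$ of the summands are outer triangles, then $\eb$ has $\sum\beta_k+\kb$ summands, and $(K+B)\cdot L=\kb-\tau$.
\end{lemma}

\begin{proof}
The curve $B_0$ and the components of $F_0$ generate $\Pic Q$. So the degree conditions say that $L=\Gamma+U-\sum m_ee$, with $\sum m_e\,e\cdot B_k=\beta_k$. We have
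$$
U^2=\sum\gamma_k\beta_k-a\gamma_1,\qquad K\cdot U=\sum(c_k-2)\gamma_k+2\gamma_1.
$$
Adjunction and Lemma \ref{l_gamma} give
$$
p_a(L)=p_a(\Gamma)+\tfrac12U\cdot(U+K)-\sum\gamma_k\beta_k-\sum\binom{m_e}2=g-\sum\binom{m_e}2.
$$
This equals $g$ exactly when every $m_e$ is $0$ or $1$. Next, $e\cdot(B_1+\dots+B_s)$ is $0$ for an outer triangle and $1$ otherwise, which gives the number of summands. Since $\sum\beta_k=a-\gamma_1-\gamma_s-\sum(c_k-2)\gamma_k$, we obtain $K\cdot L=\kb-(a_1-\gamma_1)-\gamma_s-1$.
\end{proof}

Apply the lemma to $C$, and color the summands of $\eb$ black. The number of black legs at $k$ is $\beta_k-d_k^\bullet$, so we obtain an admissible colored triangulation. We call it the \emph{type} of the model. It is determined by the classes of $K$, $C$ and the $B_v$ in the lattice $\Pic Y$, so it is constant in connected families of models. By Proposition \ref{p_models}, every point of $\MS$ has a well-defined type.

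The \emph{base} of an outer triangle $\{i,k,s+1\}$ is the interval $[i,k]$; the bases tile $[1,s]$. A \emph{black run} is a set of black triangles $\{k-1,k,s+1\}$, for $j<k\leq r$, such that $c_k=2$ for $j<k<r$.

\begin{lemma}\label{l_string}
Suppose that $c_k=2$ for $j_0<k<r_0$, and that in an admissible colored triangulation at least two outer triangles have bases in $[j_0,r_0]$. Then these bases have length one, and the black triangles among them, if there are any, form a black run.
\end{lemma}

\begin{proof}
Each of these bases shares an endpoint $k$ with another one. Since $d_k\leq c_k=2$, the two bases are $[k-1,k]$ and $[k,k+1]$, and $d_k^\bullet=\beta_k\geq0$. So if the first triangle is black, the second is black too.
\end{proof}

\section{Analysis on a fixed surface}\label{s_fixed}

Fix a model $(Y,B,C)$, and put $h=h^1(Y,\cO(C))$. This section proves the following statement.

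\begin{prop}\label{p_vanish}
Assume that
\begin{itemize}
\item[$(*)$] for every ruling of $Y$ whose fiber class $F$ has $F\cdot B=1$, every section $D\not\subset B$ satisfies $D^2\geq-h-1$.
\end{itemize}
Then $h=0$, and $|C|$ has no base point in $Y\setminus B$.
\end{prop}

\subsection{Pole orders of $2$-forms}

Let $\Sigma\subset\ZZ$ be the set of pole orders at $p$ of the nonzero sections of $\cO_C(K+B)$ over $C\setminus p$. Then $\Sigma+S\subset\Sigma$. By duality on $C$ we have $h=h^1(\cO_C(C))=h^0(\cO_C(K))$. So $\Sigma$ has exactly $h$ negative elements.

\begin{lemma}\label{l_sigma}
We have $S^\circ\subset\Sigma$ and $\#(\Sigma\setminus S^\circ)\leq\kb$. If $Z$ is supported on $B$ and has weight $W\leq\lambda$, then
$$
\#\{k\in\Sigma\setminus S^\circ:k<W\}\leq h^1(Y,C-Z).
$$
\end{lemma}

\begin{proof}
For $1\leq k\leq s$, a general member $F'$ of $|F_k|$ meets $B_{v_k}$ and $B_{-v_k}$. So $B+F'$ contains a cycle through $E$, and its dualizing sheaf has a section with no zero on $E$. This lifts to a section of $K+B+F_k$, because $H^1(K)=0$. Hence $a_k\in\Sigma$. As $P^\circ=\bigcup_{k=1}^s(u_k+P)$, we get $S^\circ\subset\Sigma$. By Riemann--Roch,
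$$
\#(\Sigma\setminus S^\circ)=(K+B)\cdot C+\#(S\setminus S^\circ),
$$
which is at most $\kb$ by Lemma \ref{l_class} and \eqref{e_tau}.

The number of elements of $\Sigma$ below $W$ is $h^0(\cO_C(K+Z))$. This is at most $h^0(K+Z)+h^1(K+Z-C)$. By Lemma \ref{l_count}, the first term is at most the number of elements of $S^\circ$ below $W$. The second term equals $h^1(C-Z)$.
\end{proof}

\subsection{The scroll of a black run}

Consider a black run with endpoints $j<r$. Let $m_0=u_j-u_{j+1}$. Let $\ell'=v_{j+1}-v_j$ be the form equal to $1$ on $u_j,\dots,u_r$, and let $H=B_{-\ell'}$. Let $e$ be the class of the triangle $\{r-1,r,s+1\}$, and put
$$
F=e+\sum v(m_0)B_v,
$$
where the sum runs over the components strictly between $B_r$ and $H$. Its coefficients are positive.

\begin{lemma}\label{l_scroll}
The divisor $F$ is a fiber of a ruling $\pi$, and $F\cdot B=F\cdot H=1$. Suppose that $\ell'=1$ on $u_i,\dots,u_{i+\nu}$, where $\nu\geq1$, and let $\cH=[0,u_i,u_{i+\nu}]$. Then $\cH$ is pulled back under a birational morphism $Y\to\FF_\delta$ over $\PP^1$, and
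$$
\pi_*\cO(\cH)=\cO\big(\tfrac{\nu-\delta}2\big)\oplus\cO\big(\tfrac{\nu+\delta}2\big).
$$
If $(*)$ holds, then $\delta\leq h+1$.
\end{lemma}

\begin{proof}
Compare $F-e$ with the divisor of $\chi^{m_0}$ on $Y^0$, using $v_{r-1}(m_0)=v_r(m_0)=1$. We find that $F-e$ has degrees $1,-1,1$ on $B_r,B_{r-1},H$, and degree $0$ on the other $B_v$. So $F$ has degree $1$ on $H$, and degree $0$ on $e$ and on the other $B_v$. Thus $F^2=0$. Since $(K+B)\cdot(F-e)=0$, we also get $K\cdot F=-2$. The only curve on which $e$ is negative is $B_r$, so $F$ is nef.

The coefficient of $H$ in $\cH$ is $1$, so $\cH\cdot F=1$. Contracting the fiber components on which the nef divisor $\cH$ has degree $0$ gives the morphism, and $\cH^2=\nu$ gives the direct image. If $\delta>0$, the strict transform of the negative section has square at most $-\delta$. It is not $H$, because its $\cH$-degree is $(\nu-\delta)/2$ while $\cH\cdot H=\nu$. So $(*)$ applies to it.
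\end{proof}

\begin{lemma}\label{l_run}
Assume $(*)$ and $a_j>a_r$. There is an integer $W\geq\lambda-a_j-b(\xi_{j+1}-1)/n$ such that
$$
\#\{k\in\Sigma\setminus S^\circ:k<W\}\leq\kb-(r-j)+h+1.
$$
\end{lemma}

\begin{proof}
Let $\nu=r-j$, $\cH=[0,u_j,u_r]$ and $B'=B_r+\dots+B_s$. Put
$$
G_1=-\eb+\sum_{k=1}^j\beta_kF_k,\qquad G=G_1-B'+\cH.
$$
Note that $\beta_k=0$ for $j<k<r$. For $i<k$ we have $F_i\cdot F_k=\det(u_i,u_k)$, and $\eb\cdot F_k=\sum_{1\leq i<k}\beta_i\det(u_i,u_k)$. Hence $G_1^2=\eb^2$, and Lemma \ref{l_class} gives $\chi(G_1)=1-\kb-\sum_{k\geq r}\beta_k$. Since $G_1\cdot B'=-\sum_{k\geq r}\beta_k$, it follows that $\chi(G_1-B')=-\kb$.

The divisors $\cH$ and $F-e$ are supported strictly between $B_r$ and $B_{-v_j}$, and $G_1$ has degree $0$ on all components there. So $G_1\cdot\cH=0$, and $G_1\cdot F=G_1\cdot e=1$ because $e$ is black. Also $B'\cdot\cH=1$, $B'\cdot F=0$ and $K\cdot\cH=-\nu-2$. Therefore
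$$
\chi(G)=\nu-\kb,\qquad G\cdot F=2,\qquad G\cdot\cH=\nu-1.
$$
In particular $h^2(G)=0$, and $G$ pushes forward to the class $2\cH-(\nu+1)F$ on $\FF_\delta$. That class has exactly $\delta$ independent sections. So $h^1(G)\leq\delta+\kb-\nu$.

Finally, $C-G$ is equivalent to a divisor supported on $B$, of weight
$$
W=a\lceil b/n\rceil-\sum_{k\leq j}\beta_ka_k-a_j=\lambda-a_j+\frac{a\rho_j}n-\frac bn\sum_{k\leq j}\beta_k\xi_k.
$$
Here $W\leq\lambda$ because $\rho_j<\eta_j$, and the lower bound on $W$ follows from Lemma \ref{l_digits}. Now apply Lemmas \ref{l_sigma} and \ref{l_scroll}.
\end{proof}

\subsection{Proof of Proposition \ref{p_vanish}}

Suppose that the conclusion fails. Then there is an integer $q\geq1$ such that
\begin{equation}\label{e_shift}
(S\setminus\{0\})-q\subset\Sigma.
\end{equation}
Indeed, if $h>0$ we take $-q\in\Sigma$. If $y\notin B$ is a base point of $|C|$, then it is a base point of $\cO_C(C)$, so $H^1(\mathfrak m_y\cO_C(C))\neq0$. By duality there is a nonzero $\psi\in\Hom(\mathfrak m_y,\cO_C(K))$. Let $q$ be its order of vanishing at $p$ as a section of $K+B$. Then \eqref{e_shift} is witnessed by the sections $(f-f(y))\psi$, for $f$ regular on $C\setminus p$.

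Let $N=\#((S-q)\setminus S^\circ)$. Counting up to a large bound, and using Lemma \ref{l_sigma}, we get
\begin{equation}\label{e_N}
q+\#(S\setminus S^\circ)+\#(S^\circ\setminus(S-q))=N\leq\kb+1\leq s.
\end{equation}
By \eqref{e_tau} this is already a contradiction unless $\kb\geq2$. All of this remains true if the sequence $a_k$ is reversed.

\smallskip
\emph{The arithmetic case.} We may assume that $a<b$. Here $\eta_k=n-k$, so at most one $\beta_k$ is nonzero, namely $\beta_{n-\rho_0}=1$. By Lemma \ref{l_string} and its proof, all triangles are outer, and the black ones form a run from some $j$ to $s$. Admissibility gives $\beta_j=1$. It also shows that the leg at $s$ is black and the leg at $1$ is white. So $\eb$ has $n-j=\rho_0$ summands, and consecutive ones differ by a curve $B_k$.

Take $\cH=[0,u_0,u_{s+1}]$ in Lemma \ref{l_scroll}, and let $G=2\cH-\rho_0F$. Then $C-G$ is equivalent to a divisor $Z$ supported on $B$, of weight
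$$
W=\frac{a(b+\rho_0)}n+\frac{\rho_0(b-a)}n-2b=b\big(\lceil a/n\rceil-2\big).
$$
We have $0\leq W\leq\lambda$. The summands of $\pi_*\cO(G)$ have degrees $n-\rho_0$ and $n-\rho_0\pm\delta$. So Lemma \ref{l_sigma} gives
$$
h\leq h^1(G)\leq\max(0,\delta-2)\leq\max(0,h-1).
$$
Thus $h=0$ and $\delta\leq1$, and $|G|$ is base point free. Now $Z$ has nonpositive degree on each component of the negative definite curve $B-E$, and $W\geq0$. So $Z$ is effective, and $|C|$ has no base point outside $B$. This is a contradiction.

\smallskip
From now on the case is not arithmetic, so $a,b>2n$.

\emph{Step 1: two rectangles.} Every $a_k$ exceeds $2(\xi_k+\eta_k)>s\geq q$. So $q$ is a gap, and by \eqref{e_gaps} we have $q=\ell(m)$ with $m=(-t,t')$. Reversing the sequence replaces $t/a$ by $1-t'/b$. Since $t/a<t'/b$, we may assume that $t<a/2$. Put
$$
R=\{u\in P:\xi\leq a-t,\ \eta\leq t'\},\qquad R'=\{u\in P:\xi<t,\ \eta<b-t'\}.
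$$
For $u\in R$, the coset $u-m+\ZZ w$ misses $P^\circ$. For $u\in R'$, the coset $u+m+\ZZ w$ misses $P$. So $\ell-q$ embeds $R$ in $(S-q)\setminus S^\circ$, and $\ell$ embeds $R'$ in $S\setminus(S-q)$. By \eqref{e_N}, $\#R\leq s$ and $\#R'<s$. Since $a-t>n$, each row of $R$ contains a point, so $t'<s<n$. Then each column of $R'$ contains a point, so $t<s$. In particular,
\begin{equation}\label{e_rect}
\#\{u\in P:\xi\leq2n-t,\ \eta<t'\}\leq s,\qquad\#\{u\in P:\xi<t,\ \eta\leq2n-t'\}\leq s.
\end{equation}

\emph{Step 2: $m$ is parallel to some $u_k-u_{k+1}$.} Write $m=\mu m_0$, with $m_0=(-t_0,t_0')$ primitive and $\mu\geq 1$. Let
$$
\ell'=\det(m_0,\cdot)=(t_0'\xi+t_0\eta)/n.
$$
The sequence $\ell'(u_k)$ is positive and convex, and runs from $t_0$ to $t_0'$. Suppose that it takes its minimum at a single index $j$. Then $u_j\pm m\notin P$, so $\xi_j<t$ and $\eta_j<t'$. Hence $1\leq j\leq s$ and $c_j\geq3$. By the symmetry of \eqref{e_rect}, we may suppose in this paragraph that $j\leq j':=s+1-j$. For $k\geq j$ we have $\xi_{k+1}-\xi_k>\xi_j\geq j$. So for $j\leq k\leq2j-2$,
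$$
n-\xi_k\geq(j'-j+2)j\geq j+j'>t.
$$
The first set in \eqref{e_rect} therefore contains the $j-1$ corresponding sums $u_k+u_{s+1}$. It also contains $0,u_j,\dots,u_{s+1}$. This makes $s+2$ points, a contradiction.

So the minimum is taken on an interval $[j_0,r_0]$ of length $\nu_0\geq1$. There $\ell'(u_k)=1$, and consecutive $u_k$ differ by $m_0$. Convexity gives
\begin{equation}\label{e_ends}
j_0\leq t_0-1,\qquad s+1-r_0\leq t_0'-1.
\end{equation}
Hence $\mu\max(t_0,t_0')<s\leq\nu_0+t_0+t_0'-3$, which implies $\mu\leq\max(2,\nu_0)\leq2\nu_0$. Since $\nu_0t_0\leq\xi_{r_0}\leq n/t_0'$, we conclude that
\begin{equation}\label{e_t}
t\leq2n/t_0'.
\end{equation}
Also $(t_0,t_0')\neq(1,1)$, because the case is not arithmetic.

\emph{Step 3: an upper bound.} Let $\theta=\max(t_0-2,0)+\max(t_0'-2,0)$. Let $k_0=t_0+t_0'-2$ if $t_0\geq2$, and $k_0=t_0'$ if $t_0=1$. We claim that
\begin{equation}\label{e_upper}
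\#\{k\in\Sigma\setminus S^\circ:k\leq k_0b/t_0'\}\leq\theta+h+1.
\end{equation}
By \eqref{e_ends}, at most $\theta$ outer triangles have a base not contained in $[j_0,r_0]$. If at most one of the other outer triangles is black, then $\kb\leq\theta+1$, and Lemma \ref{l_sigma} gives the claim. Otherwise the black ones form a run from some $j$ to some $r$, by Lemma \ref{l_string}, and $\kb-(r-j)\leq\theta$. Since $\ell(m_0)>0$, we have $a_j>a_r$ and $a/t_0>b/t_0'$. It suffices to show that the integer $W$ of Lemma \ref{l_run} exceeds $k_0b/t_0'$.

Recall that $\lambda>2\max(a,b)$. As $\ell'(u_j)=\ell'(u_{j+1})=1$, we have $a_j\leq a/t_0$ and $\xi_{j+1}\leq n/t_0'$. So for $t_0\geq2$,
$$
W>a+b-a/t_0-b/t_0'\geq(t_0+t_0'-2)b/t_0'.
$$
For $t_0=1$ we have $\xi_{j+1}-1=\xi_j$ and $t_0'\geq2$. Then $\lambda-W\leq(2b\xi_j+a\eta_j)/n\leq\max(a,b)$, so $W>b$. This proves \eqref{e_upper}.

\emph{Step 4: a lower bound.} Consider the points $u\in P$ with $1\leq\ell'(u)\leq k_0$ and $\eta(u)\leq t_0'$. For each value $k$ of $\ell'$ there is at least one, obtained from $ku_{r_0}$ by subtracting a multiple of $m_0$. If $t_0'=1$ there are two, namely $ku_{s+1}$ and $(k-1)u_{s+1}+u_s$. In every case this gives at least $\theta+2$ points.

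They all lie in $R$. Indeed, $\xi(u)\leq k_0n/t_0'$. For $t_0=1$ this bound is $n<a-t$. For $t_0\geq2$ it is less than $n(1+a/b)-2n/t_0'$, hence less than $a-t$ by \eqref{e_t}. So by \eqref{e_shift}, the numbers $\ell(u)-q$ are distinct elements of $\Sigma\setminus S^\circ$. They are positive, and
$$
\ell(u)-q=\frac{\ell'(u)\,b+\eta(u)\,\ell(m_0)}{t_0'}-q\leq\frac{k_0b}{t_0'}.
$$
Together with the $h$ negative elements of $\Sigma$, they contradict \eqref{e_upper}. \qed

\section{The components of the moduli space}

Fix an admissible colored triangulation $T$. Choose $\beta_k-d_k^\bullet$ of the legs at each $k$ to be black, and choose a possible order for the blow-ups of Section \ref{ss_type}. Each leg and each outer triangle requires the choice of a point on a rational curve. So the sequences of centers form a smooth irreducible rational variety $\cY$. Since $\sum_{k\leq s}d_k=3(s-1)-\kw-\kb$, we have
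\begin{equation}\label{e_dimY}
\dim\cY=\sum(c_k-3)+3+2\kw+2\kb.
\end{equation}
Over $\cY$ there is a family of pairs $(Y,B)$, with the line bundle $L$ of Lemma \ref{l_class}. A first-order deformation of $(Y,B)$ can be blown down step by step to a deformation of the rigid pair on $Q$. Hence the Kodaira--Spencer map $T_y\cY\to H^1(T_Y(-\log B))$ is surjective at each $y\in\cY$.

\begin{lemma}\label{l_section}
Let $D\not\subset B$ be a section of a ruling of $Y$ with $F\cdot B=1$. Then the map $T_y\cY\to H^1(\cO_D(D))$, which gives the obstruction to deforming $D$, is surjective.
\end{lemma}

\begin{proof}
The map $T_Y(-\log B)\to\cO_D(D)$ has a cokernel of finite length. So it suffices to show that its kernel $\mathcal K$ has $H^2(\mathcal K)=0$. A general fiber meets $B+D$ in two points, so $\mathcal K$ restricts on it to an extension of $\cO$ by $\cO$. As $K\cdot F=-2$, the dual space $\Hom(\mathcal K,K)$ is zero.
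\end{proof}

\begin{prop}\label{p_exist}
There is a model of type $T$.
\end{prop}

\begin{proof}
Make the blow-ups for the triangles first, at torus fixed points. Make those for the legs afterwards, at distinct points that are not fixed. Let $D$ be the strict transform of $D_\xi\subset Q$. It is a section of the ruling with fiber $F_0$, and $B+D\sim-K$. Every fiber component meets $B$, so $Y\setminus B$ contains no complete curve. The same holds at nearby points of $\cY$.

The class $L$ has the same degrees on the chain as the polar divisor of $\chi^w$ on $Y^0$. By Lemma \ref{l_count}, $h^0(K+L)$ is at most the number of points with $\xi\geq1$, $\eta\geq1-b$ and $\ell\leq-1$. By \eqref{e_gaps} this number is $g$. Since $\chi(K+L)=g$ and $h^2(K+L)=0$, we get $h^0(K+L)=g$ and $h^1(K+L)=0$. One of these $g$ points has $\xi=1$, because $a(b-n)>b$. So the same lemma gives $h^0(2K+B+L)<g$. As $2K+B+L\sim K+L-D$, some section $\psi$ of $K+L$ does not vanish on $D$.

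Let $f_D$ and $f_B$ be equations of $D$ and $B$. Since $L-B\sim K+L+D$, restriction gives an isomorphism $H^1(L-B)\cong H^1((L-B)|_D)$. The obstruction to extending the section $\psi f_D$ of $L-B$ to first order is the composition
$$
T_y\cY\longrightarrow H^1(\cO_D(D))\xrightarrow{\ \psi\ }H^1((L-B)|_D).
$$
By Lemma \ref{l_section}, it is surjective.

Near $y$, represent the cohomology of $L$ by a varying linear map $\partial_y:V^0\to V^1$. Represent restriction to $B$ by a varying map $r_y:V^0\to H^0(L|_B)\cong\CC^2$. Since $H^1(L|_B)=0$, the kernel and cokernel of $(\partial_y,r_y)$ are $H^0(L-B)$ and $H^1(L-B)$. We have just shown that $(y,f)\mapsto(\partial_yf,r_yf)$ is a submersion at $f=\psi f_Df_B$. So on some nearby surface, $L$ has a section whose only zero on $B$ is a non-nodal point of $E$. Its divisor is integral, because each of its components must meet $B$.
\end{proof}

Let $\cI$ be the variety of pairs $(y,C)$, where $y\in\cY$ and $C\not\subset B$ is an integral member of $|L|$.

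\begin{prop}\label{p_irred}
If $\cI$ is nonempty, then it is irreducible and rational, it dominates $\cY$, and its general member $C$ is smooth. Its dimension is $\dim\cY+g+\tau-\kb$.
\end{prop}

\begin{proof}
Since $H^2(L)=0$, each component of $\cI$ has dimension at least $\dim\cY+\chi(L)-1$. Take a very general point $(y,C)$ of a component. Let $\cW\subset\cY$ be the closure of the image of the component, and let $h=h^1(L)$ at $y$. The component has dimension at most $\dim\cW+\chi(L)+h-1$. So $\cW$ has codimension at most $h$.

Let $D$ be a section as in $(*)$, with $D^2<0$. Since $y$ is very general in $\cW$, the curve $D$ deforms along $\cW$, and its obstruction map vanishes on $T_y\cW$. By Lemma \ref{l_section}, $-D^2-1\leq h$. So $(*)$ holds, and Proposition \ref{p_vanish} gives $h=0$.

Every component of $\cI$ thus meets the part lying over the open set where $h^1(L)=0$. That part is open in a projective bundle, whose fibers have dimension $\chi(L)-1=g-1-K\cdot L=g+\tau-\kb$. A general $C$ is smooth away from $B$ by Proposition \ref{p_vanish} and Bertini's theorem, and it is smooth at $p$ because $C\cdot B=1$.
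\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $\cM_T\subset\MS$ be the set of points of type $T$. These sets partition $\MS$. Each one is the union, over the finitely many orders of the blow-ups, of the images of the smooth loci of the varieties $\cI$. It is nonempty by Propositions \ref{p_exist} and \ref{p_irred}. In particular, $\MS\neq\emptyset$ by Lemma \ref{l_digits}.

At a general point of $\cY$, no center lies on the exceptional curve of a leg. The blow-ups can then be made in any of the possible orders. So by Proposition \ref{p_irred} all the images have the same closure, and $\cM_T$ is irreducible and unirational. By Proposition \ref{p_models}, and because $Q$ with its chain has a $3$-dimensional automorphism group, the general fiber of the map from $\cI$ to $\cM_T$ has dimension $3+\lfloor a_1/a\rfloor+\lfloor a_s/b\rfloor$. With \eqref{e_dimY} and Proposition \ref{p_irred}, this shows that $\dim\cM_T$ is given by \eqref{e_dim}.

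It remains to show that $\cM_T\subset\overline{\cM_{T'}}$ implies $T=T'$. Take a general $(C,p)\in\cM_T$. It has a model in which every fiber component of the ruling with fiber $F_0$ meets $B$. So its surface $X=\Proj\cA$ is smooth away from $E$. Choose a family of pointed curves over a smooth affine curve, with special fiber $(C,p)$ and all other fibers in $\cM_{T'}$. The numbers $h^0(jp)$ are constant in this family. After shrinking the base, it therefore gives a filtered deformation of $\CC[S]$, and Proposition \ref{p_lift} gives a flat family of surfaces $X$. Their two singularities on $E$ vary trivially, by the charts in the proof of Proposition \ref{p_models}. Near the special fiber there are no other singularities. So the construction of a model can be carried out in the family, and the type is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_arith}]
Here $s=n-1$ and $d_i\leq2$ for all $i\leq s$. All $\beta_i$ vanish, except that $\beta_{n-\rho_0}=1$ if $\rho_0>0$. Formula \eqref{e_dim} reads $D-2(n-2)+2\kw+\kb$. The case $s=1$ is immediate, so let $s\geq2$.

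If there are at least two outer triangles, then all triangles are outer by Lemma \ref{l_string}. If there is only one, the remaining triangles triangulate the polygon $1,\dots,s$, with at most one triangle at each of the adjacent vertices $1$ and $s$. This forces $s\leq3$. So either all triangles are outer, or $s=3$ and the triangles are $\{1,2,3\}$ and $\{1,3,4\}$.

In the first case, we get an admissible coloring by making $\{i-1,i,s+1\}$ black exactly when $i>n-\rho_0$. It has $\kb=\max(\rho_0-1,0)$. The only other admissible coloring is the all-white one, when $\rho_0=n-1$. In the second case, admissibility means that $\beta_1=\beta_3=0$ and both triangles are white. The condition on the $\beta_i$ says that $a$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_catalan}]
The bound is the total number of colored triangulations. Take all $c_k=2s$. Choose any $b>2n$ with $-b\equiv(s-1)\sum_{k=1}^s\eta_k\pmod n$, and let $a_s=b+1$, so that $a>b$. Since $\sum_{k>j}(c_k-2)\eta_k<\eta_j$, every $\beta_k$ equals $s-1$. Then all colored triangulations are admissible, and $2\kw+\kb$ takes every value from $1$ to $2s-2$.
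\end{proof}

\section{Sharpness of the hypothesis}\label{s_sharp}

For $S=\langle n+2,\dots,2n+2\rangle$ with $n\geq3$, we have $g=n+2$, and \eqref{e_dim} gives at most $g+3$. But $\MS$ has dimension $2g-1$ \cite{Bul}. So the bound $n+3$ is sharp. The next examples have $\min(a,b)=2n-O(\sqrt n)$.

\begin{prop}
For $k\geq2$, let
$$
(a_0,a_1,a_2,a_3)=(2k^2+k-2,\ 2k+1,\ 2k+3,\ 2k^2+k-1),
$$
so that $n=k^2+k-1$ and $\min(a,b)=2n-k$. There is one admissible colored triangulation, and $\dim\MS$ is strictly greater than \eqref{e_dim}.
\end{prop}

\begin{proof}
We have $(c_1,c_2)=(k+1,k)$ and $(\beta_1,\beta_2)=(0,k-1)$, so the single triangle must be white. Put
$$
R_1=(x_0,x_1,x_2^{k-1}),\qquad R_2=(x_1^k,x_2,x_3),\qquad R_3=(x_0,0,-x_3).
$$
The entries of $R_1\times R_2$ generate $I$. The multidegrees of $J$ form the set $2u_0-u_1+P^\circ$, so $J$ is minimally generated by $R_1\cdot R_3$ and $R_2\cdot R_3$. The binomials $f_{02}$ and $f_{13}$ generate $I/I^2$ generically, and their degrees are below those occurring in $J$. So $\Hom_A(I/I^2,J)$ vanishes in negative degrees, and the uniqueness in Proposition \ref{p_lift} still holds. Also $a,b\geq n+3$ and $\kb=0$. Our arguments therefore show that the points of $\MS$ for which $\cA$ exists form a nonempty set of dimension \eqref{e_dim}.

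The entries of $R_1\times R_2+\eps R_3$, together with $R_1\cdot R_3$ and $R_2\cdot R_3$, are the $4\times4$ Pfaffians of a skew $5\times5$ matrix. The entry $\eps$ has degree $2k+2$, and for $\eps=0$ they define $\CC[S]$. By the structure theorem for Gorenstein ideals of codimension three \cite{BE}, the filtered deformations of $\CC[S]$ are exactly those obtained by adding homogeneous multiples of $z$ to the entries. They are thus parametrized by an affine space, and $\MS$ is irreducible.

The deformations for which $\cA$ exists form a closed subset of this space, cut out by the successive obstructions. It is a proper subset. Indeed, for $\eps=z^{2k+2}$ the obstruction sends the syzygy $R_1$ to the minimal generator $R_1\cdot R_3$ of $J$, whereas a homomorphism that extends to $V\otimes A$ sends it into $(x_0,\dots,x_3)J$. So the set of dimension \eqref{e_dim} is not dense in $\MS$.
\end{proof}

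\begin{qu}
When $n<\min(a,b)\leq2n$, what are the components of $\MS$ whose general curve lies on no filtered deformation of $\CC[P]$?
\end{qu}

\end{document}
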